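# Tensor products of Fell bundle actions: functoriality, absorption, and Leptin's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bédos and Conti constructed a tensor product of actions of Fell bundles over discrete groups. They also constructed an isometry Ξ between the associated C\*-correspondences, which they expected not to be surjective in general. We extend the construction to locally compact groups and prove that Ξ is always unitary. We also prove associativity, Fell absorption, and the reduced version with exact existence criteria. As applications, we prove a Leptin theorem for Fell bundles and answer three questions of Ravnanger in the negative.

## 1. Introduction

Let $\mathcal A,\mathcal B,\mathcal C$ be Fell bundles over locally compact Hausdorff groups $G,H,K$. We assume neither saturation nor separability.

A *Hilbert $\mathcal B$-bundle* [AF] is a Banach bundle $\mathcal X$ over $H$ with a continuous product $X_h\times B_k\to X_{hk}$ and a continuous inner product $X_h\times X_k\to B_{h^{-1}k}$ satisfying the Hilbert module axioms. It need not be full.

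An *action* $\mathcal X:\mathcal A\to\mathcal B$ over a continuous homomorphism $\varphi:G\to H$ is such a bundle with a continuous, fibrewise bilinear product $A_g\times X_h\to X_{\varphi(g)h}$ satisfying
$$(aa')x=a(a'x),\qquad (ax)b=a(xb),\qquad \langle ax,x'\rangle=\langle x,a^*x'\rangle .$$
For discrete groups this is the definition in [BC1]. The action is *nondegenerate* if $A_eX_h$ is total in $X_h$ for all $h$.

For a unitary representation $U$ of $G$, the action $U\otimes\mathcal X$ has fibres $\mathcal H_U\otimes X_h$ and product $a(v\otimes x)=U_gv\otimes ax$ for $a\in A_g$. Actions of the form $\check{\mathcal X}=\lambda_G\otimes\mathcal X$ are called *regular*.

### Tensor products

Abadie and Ferraro [AF] treated tensor products and cross-sectional bimodules of equivalence bundles over one locally compact group. Functoriality of crossed products by actions and coactions is in [EKQR]. For general actions of Fell bundles, the best results I know are those of Bédos and Conti [BC2], all for discrete groups:

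- They construct $\mathcal X\boxtimes\mathcal Y$ (Theorem 4.14).
- They construct an isometry $\Xi:C^*(\mathcal X)\otimes C^*(\mathcal Y)\to C^*(\mathcal X\boxtimes\mathcal Y)$ of cross-sectional correspondences (Theorem 5.1). They write that surjectivity in general "seems unlikely".
- For dynamical systems, they embed the tensor product of equivariant representations in a cocycle perturbation of $\mathcal X\boxtimes\mathcal Y$ (Theorem 4.12).

They leave open associativity, absorption and the reduced case. Sufficient conditions for the existence of reduced correspondences are in [BC1, §6.3]. Absorption for dynamical systems is in [BKMS, R].

**Theorem A.** *Let $\mathcal X:\mathcal A\to\mathcal B$ and $\mathcal Y:\mathcal B\to\mathcal C$ be actions over continuous homomorphisms $\varphi:G\to H$ and $\psi:H\to K$ of locally compact groups.*

**(a)** *There are an action $\mathcal X\boxtimes\mathcal Y:\mathcal A\to\mathcal C$ over $\psi\varphi$ and a continuous, fibrewise bilinear map $\otimes:X_h\times Y_k\to(\mathcal X\boxtimes\mathcal Y)_{\psi(h)k}$, whose values are total in each fibre, such that*
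$$a(x\otimes y)c=ax\otimes yc,\qquad \langle x\otimes y,x'\otimes y'\rangle=\langle y,\langle x,x'\rangle y'\rangle. \tag{1}$$
*Fell bundles, nondegenerate actions and unitary equivalences form a bicategory under $\boxtimes$.*

**(b)** *$C_c(\mathcal X)$ completes to a $C^*(\mathcal A)$-$C^*(\mathcal B)$ correspondence $C^*(\mathcal X)$. The canonical map*
$$\Xi:C^*(\mathcal X)\otimes_{C^*(\mathcal B)}C^*(\mathcal Y)\longrightarrow C^*(\mathcal X\boxtimes\mathcal Y)$$
*is always unitary. It makes $C^*$ a homomorphism of bicategories.*

**(c)** *For unitary representations $U$ of $G$ and $V$ of $H$,*
$$(U\otimes\mathcal X)\boxtimes(V\otimes\mathcal Y)\cong(U\otimes(V\circ\varphi))\otimes(\mathcal X\boxtimes\mathcal Y).$$

**(d)** *Let $C_r^*(\mathcal X)$ be the completion of $C_c(\mathcal X)$ over $C_r^*(\mathcal B)$. Call $\mathcal X$ tempered if the left action on $C_r^*(\mathcal X)$ factors through $C_r^*(\mathcal A)$. If $\mathcal Y$ is tempered, then $\Xi$ induces a unitary*
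$$C_r^*(\mathcal X)\otimes_{C_r^*(\mathcal B)}C_r^*(\mathcal Y)\cong C_r^*(\mathcal X\boxtimes\mathcal Y).$$

**(e)** *All actions over $\varphi$, between all Fell bundles, are tempered if and only if $\lambda_H\circ\varphi$ is weakly contained in $\lambda_G$. For discrete $G$ and $H$, a given $\mathcal X$ is tempered if and only if the representation of $\mathcal A|_{\ker\varphi}$ on each $X_h$ extends to $C_r^*(\mathcal A|_{\ker\varphi})$.*

**(f)** *For a unital discrete C\*-dynamical system, $\boxtimes$ agrees up to unitary equivalence with the tensor product of equivariant representations. No perturbation is needed.*

### Fourier algebras

Now let $G$ be discrete and $\mathcal B$ a unital Fell bundle over $G$. The Fourier–Stieltjes algebra $B(\mathcal B)$ of [BC2, §6] consists of the coefficients
$$T^{x,y}(b)=\langle x,by\rangle\qquad(x,y\in X_e)$$
of actions $\mathcal B\to\mathcal B$ over $\mathrm{id}_G$. It is a Banach algebra under composition, with norm $\|T\|=\inf\|x\|\|y\|$. Its positive definite elements are the $T^{x,x}$.

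The Fourier algebra $A(\mathcal B)$ is the closure of the finitely supported elements. Let $R(\mathcal B)$ be the set of coefficients of regular actions, and let $\|T\|_R$ be the same infimum taken over regular actions only. For dynamical systems, $A(\mathcal B)$ is the Fourier algebra of [R] and $R(\mathcal B)$ is that of [BKMS].

The bundle $\mathcal B$ has Exel's *approximation property* (AP) if there is a net of finitely supported functions $a_i:G\to B_e$ with $\sup_i\|\sum_h a_i(h)^*a_i(h)\|<\infty$ and
$$\sum_h a_i(gh)^*\,b\,a_i(h)\to b\qquad(b\in B_g). \tag{2}$$

Leptin's classical theorem says that $G$ is amenable exactly when $A(G)$ has a bounded approximate identity. Buss and Ferraro [BF] derive the AP from pointwise approximation of the identity by finitely supported *positive definite* maps. We remove positivity.

Ravnanger [R, Question 5.3] asks whether a bounded approximate identity can be made positive definite. He also asks in [R, §5] whether $R(\mathcal B)$ is closed and whether the two norms are equivalent. All three answers are negative.

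**Theorem B.** *Consider the following conditions.*

1. *$A(\mathcal B)$ has an approximate identity of positive definite elements.*
2. *$A(\mathcal B)$ has a bounded approximate identity.*
3. *Some bounded net $(T_i)$ in $A(\mathcal B)$ satisfies $T_i(b)\to b$ for all $b\in\mathcal B$.*
4. *$\mathcal B$ has the AP.*

*Then $1\Rightarrow2\Rightarrow3\Leftrightarrow4$. All four conditions are equivalent for group actions on commutative unital C\*-algebras. In general $3\not\Rightarrow2$. The implication $2\Rightarrow1$ fails for an action of $SL_3(\mathbb Z)$ on a unital type I C\*-algebra.*

**Theorem C.** *$R(\mathcal B)$ is always a dense ideal of $A(\mathcal B)$. If $G$ is amenable, then $R(\mathcal B)=A(\mathcal B)$ isometrically. If $G$ is not amenable, then already for the trivial action on $C(\mathbb N\cup\{\infty\})$ the two norms are inequivalent and $R(\mathcal B)\ne A(\mathcal B)$.*

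The density statement settles a question in [BC2, §6].

## 2. The tensor product

We use the following facts on Banach bundles over locally compact spaces [FD, II.13–15 and Appendix C].

**(B1)** Every point lies on a compactly supported continuous section. Conversely, a vector space of sections with continuous norm functions and fibrewise dense values determines a unique Banach bundle topology.

**(B2)** Let the base points of $w_i$ converge to that of $w$. Suppose that for each $\epsilon>0$ there is a net $w_i'\to w'$ in the same fibres with $\|w-w'\|<\epsilon$ and $\limsup\|w_i-w_i'\|<\epsilon$. Then $w_i\to w$.

Consequently, a bounded fibrewise linear, bilinear or sesquilinear map is continuous once it is continuous along fibrewise total families of continuous sections. In particular, a continuous bundle map that is a surjective isometry on each fibre is a homeomorphism.

**(B3)** Suppose a space of compactly supported continuous sections has fibrewise dense values and is stable under multiplication by continuous functions. Then it is dense in the inductive limit topology.

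**(B4)** Integrating a parameter out of a continuous, compactly supported family of sections gives a continuous section.

### Proof of A(a)

*The fibres.* For $r\in K$ put $W_r^0=\bigoplus_{h\in H}X_h\odot Y_{\psi(h)^{-1}r}$, an algebraic direct sum. Define the operations by (1). Let $w=\sum_{j=1}^n x_j\otimes y_j\in W_r^0$, with $x_j\in X_{h_j}$.

The matrices with $(i,j)$ entry in $B_{h_i^{-1}h_j}$ form a C\*-algebra [AF, Lemma 2.8]. It contains the self-adjoint matrix $m=[\langle x_i,x_j\rangle]$. For any $q$ in this algebra,
$$(q^*mq)_{ll}=\Big\langle\sum_jx_jq_{jl},\sum_jx_jq_{jl}\Big\rangle\ge0 .$$
Taking $q=m_-$ shows that the positive matrix $m_-^3$ has zero diagonal. Hence $m\geq0$. Writing $m=d^*d$ gives
$$\langle w,w\rangle=\sum_l\Big\langle\sum_jd_{lj}y_j,\sum_jd_{lj}y_j\Big\rangle\ge0 .$$
Thus $W_r^0$ is a semi-inner product $C_e$-module, and $\|wc\|\le\|w\|\|c\|$ for $c\in\mathcal C$.

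For $w,w'$ in arbitrary fibres put $c=\langle w,w'\rangle$. Then $wc$ and $w'$ lie in one fibre, so $\|c\|^2=\|\langle wc,w'\rangle\|\le\|w\|\|c\|\|w'\|$. Therefore $\|\langle w,w'\rangle\|\le\|w\|\|w'\|$.

By (1), $\langle aw,w'\rangle=\langle w,a^*w'\rangle$. With $a_0=(\|a\|^2-a^*a)^{1/2}$ in the unitisation of $A_e$, we get
$$\|a\|^2\langle w,w\rangle-\langle aw,aw\rangle=\langle a_0w,a_0w\rangle\ge0 .$$
So all operations extend to the Hausdorff completions $W_r$. Comparing inner products with simple tensors gives
$$xb\otimes y=x\otimes by\qquad\text{for } b\in\mathcal B\text{ of any degree}. \tag{3}$$

*The topology.* For $x\in X_h$ and $\eta\in C_c(\mathcal Y)$ put
$$s_{x,\eta}(r)=x\otimes\eta(\psi(h)^{-1}r).$$
Let $\Gamma$ be the span of these sections. Its elements have continuous norm by (1), and their values are dense in each fibre. So (B1) makes $(W_r)$ a Banach bundle $\mathcal X\boxtimes\mathcal Y$.

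Suppose $x_i\to x\in X_h$ and $y_i\to y$. Let $r_i$ be the degree of $x_i\otimes y_i$, and choose $\eta$ passing through $y$. Then $\eta(\psi(h)^{-1}r_i)\to y$. Expand the inner square of $x_i\otimes y_i-s_{x,\eta}(r_i)$ by (1). Each of the four terms tends, up to its sign, to $\langle y,\langle x,x\rangle y\rangle$ in $C_e$, so their sum tends to $0$. By (B2), $x_i\otimes y_i\to x\otimes y$.

The operations in (1) are therefore continuous along $\Gamma$. By (B2) they are continuous.

*Coherence.* The associator and the unit constraints are
$$(x\otimes y)\otimes z\mapsto x\otimes(y\otimes z),\qquad x\otimes b\mapsto xb,\qquad a\otimes x\mapsto ax .$$
They preserve inner products; for the first map, both inner products equal $\langle z,\langle y,\langle x,x'\rangle y'\rangle z'\rangle$. They respect both module actions. They have fibrewise dense range, using nondegeneracy for the third map. They are homeomorphisms by (B2) and the continuity of $\otimes$.

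The same reasoning shows that unitary equivalences can be tensored. Naturality and the pentagon and triangle identities hold on simple tensors, hence everywhere. Finally, $\mathcal X\boxtimes\mathcal Y$ is nondegenerate when $\mathcal X$ is. ∎

### Proof of A(c)

The bundle $U\otimes\mathcal X$ is topologised by the sections $v\otimes\xi(\cdot)$ with $\xi\in C_c(\mathcal X)$. Define
$$(v\otimes x)\otimes(w\otimes y)\mapsto v\otimes V_hw\otimes(x\otimes y)\qquad(x\in X_h).$$
For two such tensors, the inner product on either side is
$$\langle v,v'\rangle\,\langle w,V_{h^{-1}h'}w'\rangle\,\langle y,\langle x,x'\rangle y'\rangle .$$
The map has dense range and respects the right action. It respects the left action because $ax\in X_{\varphi(g)h}$ for $a\in A_g$. It is a homeomorphism by (B2). ∎

### Proof of A(f)

Let $\alpha$ be an action of a discrete group $G$ on a unital C\*-algebra $D$, and write $B_g=Du_g$. For a nondegenerate action $\mathcal X$, the fibre $X_e$ is an equivariant representation with $v_gx=u_gxu_g^*$. We have $X_h=X_eu_h$ and $(au_g)(xu_h)=(av_gx)u_{gh}$. So $\mathcal X$ is the action that [BC2, §4.2] associates with $X_e$.

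By (3),
$$xu_h\otimes yu_k=(x\otimes v_hy)u_{hk}\qquad(x\in X_e,\ y\in Y_e).$$
Hence the unit fibre of $\mathcal X\boxtimes\mathcal Y$ is $X_e\otimes_DY_e$, and $u_g(x\otimes y)u_g^*=v_gx\otimes v_gy$. ∎

This dictionary matches regular actions with regular equivariant representations. Under it, $T^{x,y}(au_g)=\langle x,av_gy\rangle u_g$.

## 3. Cross-sectional correspondences

All integrals use left Haar measure. For $f\in C_c(\mathcal A)$, $b\in C_c(\mathcal B)$, $\xi,\xi'\in C_c(\mathcal X)$ and $\eta\in C_c(\mathcal Y)$, put
$$(f\xi)(h)=\int_Gf(g)\,\xi(\varphi(g)^{-1}h)\,dg,\qquad(\xi b)(h)=\int_H\xi(s)\,b(s^{-1}h)\,ds,$$
$$\langle\xi,\xi'\rangle(h)=\int_H\langle\xi(s),\xi'(sh)\rangle\,ds,\qquad(\xi\diamond\eta)(r)=\int_H\xi(h)\otimes\eta(\psi(h)^{-1}r)\,dh .$$
These are compactly supported continuous sections by (B4). Fubini's theorem gives the bimodule and inner product identities, including $\langle f\xi,\xi'\rangle=\langle\xi,f^*\xi'\rangle$. It also shows that $\diamond$ respects the outer module actions. We will define $\Xi(\xi\otimes\eta)=\xi\diamond\eta$, which for discrete groups is the map of [BC2].

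### Proof of A(b)

The value of $\langle\xi\diamond\eta,\xi'\diamond\eta'\rangle$ at $k$ is
$$\iiint\big\langle\eta(\psi(h)^{-1}r),\ \langle\xi(h),\xi'(h')\rangle\,\eta'(\psi(h')^{-1}rk)\big\rangle\,dr\,dh'\,dh .$$
Substituting $r=\psi(h)r'$ and $h'=ht$ gives
$$\langle\xi\diamond\eta,\xi'\diamond\eta'\rangle=\langle\eta,\langle\xi,\xi'\rangle\eta'\rangle. \tag{4}$$

*Existence of $C^*(\mathcal X)$.* A representation $\pi$ of $\mathcal B$ on a Hilbert space $L$ is an action $\mathcal B\to\mathbb C$ over $H\to\{e\}$. Thus $\mathcal X\boxtimes L$ is a Hilbert space carrying a representation of $\mathcal A$. For $v\in L$, (4) gives
$$\langle v,\pi(\langle\xi,\xi\rangle)v\rangle=\|\xi\diamond v\|^2,\qquad \langle v,\pi(\langle f\xi,f\xi\rangle)v\rangle=\|f(\xi\diamond v)\|^2\le\|f\|^2_{C^*(\mathcal A)}\|\xi\diamond v\|^2 .$$
Take $\pi$ faithful on $C^*(\mathcal B)$. Then these formulas show that the inner product is positive and that the left action is bounded. So $C_c(\mathcal X)$ completes to a correspondence $C^*(\mathcal X)$. By (4), $\Xi$ is a well-defined bimodule map preserving inner products.

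*Surjectivity.* Fix $x\in X_h$ and $\eta\in C_c(\mathcal Y)$. Choose $\xi\in C_c(\mathcal X)$ with $\xi(h)=x$. The function
$$(t,r)\mapsto\|\xi(t)\otimes\eta(\psi(t)^{-1}r)-s_{x,\eta}(r)\|$$
is continuous and vanishes at $t=h$. For $t$ in a compact neighbourhood $O$ of $h$, it vanishes unless $r\in\psi(O)\operatorname{supp}\eta$. It therefore tends to $0$ uniformly in $r$ as $t\to h$.

Let $u_i\in C_c(H)$ be probability densities whose supports shrink to $h$. Then $(u_i\xi)\diamond\eta\to s_{x,\eta}$ uniformly, with supports eventually in a fixed compact set. Here $u_i\xi$ is the pointwise product.

The norm of $C^*(\mathcal X\boxtimes\mathcal Y)$ is dominated by the $L^1$-norm, because $\|\langle\zeta,\zeta\rangle\|_1\le\|\zeta\|_1^2$. So the range of $\Xi$, which is closed, contains $\Gamma$. By (B3), $\Gamma$ is dense. Hence $\Xi$ is unitary.

*Coherence.* The identity action $\mathcal B$ gives the identity correspondence $C^*(\mathcal B)$. The unit constraints send $f\diamond\xi$ to $f\xi$ and $\xi\diamond b$ to $\xi b$. By surjectivity of $\Xi$, nondegenerate actions therefore give nondegenerate correspondences.

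Let $\zeta$ be a section of a third action, over a homomorphism $\chi$. The associator identifies $(\xi\diamond\eta)\diamond\zeta$ with $\xi\diamond(\eta\diamond\zeta)$, because both are
$$l\mapsto\iint\xi(h)\otimes\eta(k)\otimes\zeta\big(\chi(\psi(h)k)^{-1}l\big)\,dk\,dh .$$
Unitary equivalences act pointwise on sections and commute with $\diamond$. ∎

### Proof of A(d)

If $\mathcal Y$ is tempered, the reduced tensor product is defined. Identity (4) holds in $C_c(\mathcal C)$, hence in $C_r^*(\mathcal C)$. The density argument above applies to the smaller norm as well. ∎

### Proof of A(e)

We use the following result of Exel and Ng [EN, §2]. For a representation $\pi$ of a Fell bundle, $\lambda\otimes\pi$ factors through the reduced algebra. It is faithful there if $\pi$ is faithful on the unit fibre.

Choose a representation of $\mathcal B$ on $L$ that is faithful on $B_e$. Tensoring with a faithful representation is injective on adjointable operators. So the action of $C^*(\mathcal A)$ on $C_r^*(\mathcal X)$ has the same kernel as its action on
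$$C^*(\mathcal X)\otimes_{C^*(\mathcal B)}(\lambda_H\otimes L)\cong\mathcal X\boxtimes(\lambda_H\otimes L)\cong(\lambda_H\circ\varphi)\otimes L',$$
where $L'=\mathcal X\boxtimes L$. Here we used (b) and (c).

Regard $\lambda_G\otimes L'$ as a homomorphism $C_r^*(\mathcal A)\to M(C_r^*(G)\otimes\mathcal K(L'))$. If $\lambda_H\circ\varphi$ extends to $C_r^*(G)$, applying it to the first leg shows that $\mathcal X$ is tempered.

Conversely, take the group bundles and $\mathcal X=\mathbb C\times H$. Then $C_r^*(\mathcal X)=C_r^*(H)$, with left action $\lambda_H\circ\varphi$. So this action is tempered only if $\lambda_H\circ\varphi$ is weakly contained in $\lambda_G$.

Now let $G,H$ be discrete and put $N=\ker\varphi$. The map $\xi\otimes b\mapsto\xi b$ identifies $C_r^*(\mathcal X)\otimes_{C_r^*(\mathcal B)}\ell^2(\mathcal B)$ with the Hilbert $B_e$-module $\bigoplus_hX_h$. So $\mathcal X$ is tempered exactly when the representation $\Pi$ of $C^*(\mathcal A)$ on this sum factors through $\Lambda:C^*(\mathcal A)\to C_r^*(\mathcal A)$.

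The algebra $C_r^*(\mathcal A|_N)$ embeds in $C_r^*(\mathcal A)$, and restriction of sections is a conditional expectation $E_N$ onto it [E, §21]. The embedding proves necessity.

For sufficiency, let $\Pi_h$ be the assumed extension on $X_h$. For $x\in X_h$,
$$\langle x,\Pi(f)x\rangle=\langle x,\Pi_h(E_N\Lambda(f))x\rangle .$$
This holds for $f\in C_c(\mathcal A)$, hence for all $f\in C^*(\mathcal A)$. If $\Lambda(f)=0$, applying it to $f^*f$ gives $\Pi(f)x=0$. Thus $\Pi(f)=0$. ∎

## 4. Regular coefficients: proof of Theorem C

From now on $G$ is discrete and $\mathcal B$ is unital. Replacing $\mathcal X$ by $1\mathcal X$, we take all actions nondegenerate. Note that $\|T(b)\|\le\|T\|\|b\|$ and $\|T\|\le\|T\|_R$.

Fix $g\in G$ and $a_1,\dots,a_n,c_1,\dots,c_n\in B_e$. Let $S(b)=\sum_ja_j^*bc_j$ on $B_g$, and $S=0$ on the other fibres. Then $S$ is the coefficient of the vectors $\delta_g\otimes(a_j)$ and $\delta_e\otimes(c_j)$ in $\lambda\otimes\mathcal B^n$. Hence
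$$\|S\|_R\le\Big\|\sum_ja_j^*a_j\Big\|^{1/2}\Big\|\sum_jc_j^*c_j\Big\|^{1/2}. \tag{5}$$
Let $1_g$ be the identity on $B_g$ and zero on the other fibres. It is a central idempotent with $\|1_g\|_R\le1$. A bounded net $(T_i)$ in $A(\mathcal B)$ is therefore an approximate identity if and only if
$$\|1_gT_i-1_g\|\to0\quad\text{for every }g. \tag{6}$$

*Density.* Direct sums of regular actions are regular. So $\|\cdot\|_R$ is a norm and absolutely convergent series converge, that is, $R(\mathcal B)$ is a Banach space. Truncating vectors in $\ell^2(G)\otimes X_e$ shows that its finitely supported elements are $\|\cdot\|_R$-dense. Hence $R(\mathcal B)\subseteq A(\mathcal B)$.

By (1), $T^{x',y'}T^{x,y}=T^{x\otimes x',\,y\otimes y'}$. Theorem A(c) then gives
$$\|ST\|_R,\ \|TS\|_R\le\|S\|_R\|T\|\qquad(S\in R(\mathcal B),\ T\in B(\mathcal B)).$$
So $R(\mathcal B)$ is an ideal containing each $1_g$. It thus contains every finitely supported element of $B(\mathcal B)$, and is dense in $A(\mathcal B)$.

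*Amenable groups.* Choose unit vectors $\zeta_i\in\ell^2G$ with $\phi_i(g)=\langle\zeta_i,\lambda_g\zeta_i\rangle\to1$. The vectors $\zeta_i\otimes x$ and $\zeta_i\otimes y$ show that $\|\phi_iT\|_R\le\|T\|$. For finitely supported $T$,
$$\|T-\phi_iT\|_R\le\sum_g|1-\phi_i(g)|\,\|1_gT\|_R\to0 .$$
So the norms agree on a common dense subspace of the two Banach spaces. Hence $R(\mathcal B)=A(\mathcal B)$ isometrically.

*Non-amenable groups.* Let $\Omega=\mathbb N\cup\{\infty\}$, and let $G$ act trivially on $D=C(\Omega)$. Fix a nonempty finite set $F\subseteq G$. Choose a sequence $(g_n)$ in $F$ taking every value infinitely often, and put $g_\infty=e$.

Consider the bounded functions $z:\Omega\to\mathbb C^2\otimes\ell^2G$, with pointwise inner product and pointwise right multiplication by $D$. Define
$$(az)(n)=\big(\operatorname{diag}(a(n),a(\infty))\otimes1\big)z(n),\qquad(v_gz)(n)=(1\otimes\lambda_g)z(n).$$
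Put $x(n)=(1,-1)\otimes\delta_{g_n}$ and $y(n)=(1,1)\otimes\delta_e$. Then
$$\langle x,av_gx\rangle=\langle y,av_gy\rangle=\delta_{g,e}\,(a+a(\infty)),\qquad\langle x,av_gy\rangle(n)=\delta_{g,g_n}\,(a(n)-a(\infty)).$$
All these functions are continuous on $\Omega$. So the vectors $av_gxb$ and $av_gyb$, for $a,b\in D$ and $g\in G$, span a Hilbert $D$-module carrying an equivariant representation. Its coefficient $T_F=T^{x,y}$ is supported in $F$, and $\|T_F\|\le2$.

We bound $\|T_F\|_R$ from below by a form of Herz's majorisation principle. Suppose $T_F=T^{\xi,\eta}$ with $\xi,\eta\in\ell^2(G)\otimes X_e$. Put
$$p_n(h)=\langle\xi(h),\xi(h)\rangle(n)^{1/2},\qquad q_n(h)=\langle\eta(h),\eta(h)\rangle(n)^{1/2}.$$
Then $p_n\to p_\infty$ pointwise, and $\|p_n\|_2^2=\langle\xi,\xi\rangle(n)\to\|p_\infty\|_2^2$. Hence $p_n\to p_\infty$ in $\ell^2G$. Likewise $q_n\to q_\infty$.

Take $g=g_n$, and let $a$ be the indicator function of $n\in\mathbb N$. The action on $D$ is trivial, so $v_g$ preserves inner products. Cauchy–Schwarz gives
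$$1=\sum_h\langle\xi(gh),av_g\eta(h)\rangle(n)\le\sum_hp_n(gh)q_n(h)=\langle p_n,\lambda_gq_n\rangle .$$
Letting $n\to\infty$ with $g_n=g$ gives $\langle p_\infty,\lambda_gq_\infty\rangle\ge1$ for every $g\in F$. Averaging over a probability measure $\mu$ on $F$ gives $1\le\|\lambda(\mu)\|\|\xi\|\|\eta\|$. Thus
$$\|T_F\|\le2,\qquad\|T_F\|_R\ge\|\lambda(\mu)\|^{-1}.$$

By Kesten's criterion, some finitely supported $\mu$ has $\|\lambda(\mu)\|<1$. Its convolution powers make the lower bound arbitrarily large. So the norms are inequivalent, and $R(\mathcal B)\neq A(\mathcal B)$ by the open mapping theorem. ∎

## 5. Leptin's theorem: the implications in Theorem B

A positive definite $P$ has $\|P\|=\|P(1)\|$. An approximate identity satisfies $P_i(1)\to1$, so $1\Rightarrow2$. The implication $2\Rightarrow3$ follows from (6). The maps in (2) form a bounded net of finitely supported diagonal coefficients of $\check{\mathcal B}$, so $4\Rightarrow3$.

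Suppose $B_g=Du_g$ with $D$ commutative, and let $T_i$ be the maps in (2). On $B_g$, the map $T_i$ is left multiplication by $T_i(u_g)u_g^*$, which tends to $1$ in norm. So (5) and (6) give $4\Rightarrow1$ in this case.

### Proof of $3\Rightarrow4$

Let $E_{s,t}$ be the matrix units on $\ell^2G$. The *algebra of kernels* is
$$\Bbbk=\overline{\operatorname{span}}\{b\otimes E_{s,t}:b\in B_{st^{-1}}\}\subseteq C^*(\mathcal B)\otimes\mathcal K(\ell^2G).$$
It carries the action $\beta_r(b\otimes E_{s,t})=b\otimes E_{sr^{-1},tr^{-1}}$. Put $M=\Bbbk^{**}$ and let $Z$ be its centre. We use the following theorem of Abadie, Buss and Ferraro [ABF, §§3, 5, 6], which builds on work of Anantharaman-Delaroche and of Ozawa and Suzuki:

> $\mathcal B$ has the AP if and only if there is an equivariant conditional expectation $\ell^\infty(G,Z)\to Z$, where $(r\cdot f)(t)=\beta_r(f(r^{-1}t))$.

We construct such an expectation. The last step adapts Lance's extension trick (see [BO, §3.6]).

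**Step 1: each action represents one fixed C\*-algebra.** Represent $M$ in standard form on $L$, with a unitary representation $U$ implementing $\beta$. Put $p_s=1\otimes E_{s,s}$ and $L_s=p_sL$, so that $L=\bigoplus_sL_s$. The formula
$$\pi(b)=\sum_sb\otimes E_{gs,s}\in M\qquad(b\in B_g)$$
defines a unital representation of $\mathcal B$. It commutes with $M'$ and with every $U_r$. Moreover $\pi(B_g)L_s\subseteq L_{gs}$ and $U_rL_s=L_{sr^{-1}}$.

For an action $\mathcal X$, put $\mathcal H=\mathcal X\boxtimes L$. The commutant of $\pi$ acts on $\mathcal H$ by $q\mapsto1\otimes q$. This is well defined because its unitaries preserve the form (1) and span it.

Let $\mathcal H_s$ be the closed span of all $x\otimes v$ with $h\in G$, $x\in X_h$ and $v\in L_{h^{-1}s}$. By (1), $\mathcal H=\bigoplus_s\mathcal H_s$. Let $P_s$ be the projection onto $\mathcal H_s$. Then
$$B_g\mathcal H_s\subseteq\mathcal H_{gs},\qquad(1\otimes M')\mathcal H_s\subseteq\mathcal H_s,\qquad(1\otimes U_r)\mathcal H_s=\mathcal H_{sr^{-1}} .$$
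Hence $b\otimes E_{gs,s}\mapsto bP_s$ is a \*-representation of the finitely supported kernels. These form a directed union of C\*-algebras, so it extends to $\Bbbk$. Together with $m\mapsto1\otimes m$ and $r\mapsto1\otimes U_r$, it gives a unital representation $\sigma_{\mathcal X}$ of the full crossed product
$$\mathfrak D=(\Bbbk^+\otimes_{\max}M')\rtimes_{\beta\otimes\operatorname{Ad}U}G .$$
Here $\Bbbk^+$ is the unitisation. Write $w_r$ for the canonical unitaries of $\mathfrak D$, and $\sigma_0$ for its tautological representation on $L$.

**Step 2: weak containment.** For $x\in X_e$ define $V_x:L\to\mathcal H$ by $V_xv=x\otimes v$. For $T=T^{x,y}$ put $\widetilde T(d)=V_x^*\sigma_{\mathcal X}(d)V_y$. Then
$$\widetilde T\big(((b\otimes E_{gs,s})\otimes m)w_r\big)=\pi(T(b))\,p_smU_r,\qquad\widetilde T\big((1\otimes m)w_r\big)=\pi(T(1))\,mU_r .$$
These elements span a dense subspace of $\mathfrak D$. So $\widetilde T$ depends only on $T$, and $\|\widetilde T\|\le\|T\|$.

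Let $(T_i)$ be as in condition 3. By norm approximation we may assume that each $T_i$ is finitely supported. The formulas above and the uniform bound show that $\widetilde T_i\to\sigma_0$ pointwise on $\mathfrak D$.

By Section 4, each $T_i$ is also a coefficient of a regular action. No bound on the implementing vectors is needed here. Taking a direct sum, we may use one action $\check{\mathcal X}$ for all $i$. Put $\sigma=\sigma_{\check{\mathcal X}}$. Every $\widetilde T_i$ vanishes on $\ker\sigma$, and therefore so does $\sigma_0$.

**Step 3: the expectation.** By Arveson's extension theorem there is a unital completely positive map
$$\Psi:\mathbb B(\check{\mathcal X}\boxtimes L)\to\mathbb B(L)\quad\text{with}\quad\Psi\circ\sigma=\sigma_0 .$$
Its multiplicative domain contains $\sigma(\mathfrak D)$.

We have $\check{\mathcal X}\boxtimes L=\ell^2G\otimes\mathcal H$. An element $b\in B_g$ acts there as $\lambda_g\otimes b$. The grading projections, $M'$ and the $U_r$ act on the second factor only.

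Let $Q_t$ be the projection onto $\bigoplus_s\delta_{st}\otimes\mathcal H_s$. These projections are orthogonal and sum to $1$. They commute with $\sigma(\Bbbk)$ and $\sigma(M')$. Since $st=(sr^{-1})(rt)$, we also have $\sigma(w_r)Q_t\sigma(w_r)^*=Q_{rt}$.

Regard $Z$ as the centre of $M'$, and define a unital \*-homomorphism by
$$\iota(f)=\sum_tQ_t\,\sigma(f(t))\qquad(f\in\ell^\infty(G,Z)).$$
Its range commutes with $\sigma(\Bbbk)$ and $\sigma(M')$, and $\sigma(w_r)\iota(f)\sigma(w_r)^*=\iota(r\cdot f)$.

By the multiplicative domain property, $\Psi\circ\iota$ is equivariant and its range commutes with $\Bbbk$ and $M'$. So its range lies in $M'\cap M=Z$. It sends the constant function $z$ to $\Psi(\sigma(z))=z$. Thus $\Psi\circ\iota$ is the required expectation. ∎

## 6. The counterexamples in Theorem B

### A bounded approximate identity that cannot be made positive definite

Let $G=SL_3(\mathbb Z)$, $\mathcal K=\mathcal K(\ell^2G)$ and $\mathcal T=\ell^\infty(G)+\mathcal K$. Put
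$$D=(\mathcal T\otimes\mathcal T)/(\mathcal K\otimes\mathcal K),$$
with the action $\alpha$ induced by $\operatorname{Ad}(\lambda\otimes\lambda)$. This algebra is unital and of type I. Let $B_g=Du_g$.

**There is an approximate identity of norm at most 3.** The group $G$ is exact [GHW], so it acts amenably on $\ell^\infty(G)$ [BO, Theorem 5.1.7]. Thus there are finitely supported functions $\zeta_n:G\to\ell^\infty(G)_+$ with $\sum_h\zeta_n(h)^2=1$ and
$$\epsilon_n(g):=\Big\|\sum_h\big(\lambda_g\zeta_n(g^{-1}h)\lambda_g^*-\zeta_n(h)\big)^2\Big\|^{1/2}\to0 .$$
Fix $n$. Let $\zeta^1$ and $\zeta^2$ be the images of $\zeta_n\otimes1$ and $1\otimes\zeta_n$ in $D$. Define
$$P_j(b)=\sum_h\zeta^j(gh)\,b\,\zeta^j(h)\quad(b\in B_g),\qquad T_n=P_1+P_2-P_1P_2 .$$
Each $P_j$ is finitely supported with norm at most $1$. So $T_n\in A(\mathcal B)$ and $\|T_n\|\le3$.

Fix $g$. Let $S_j$ be supported at $g$, with $S_j(au_g)=\sum_h\zeta^j(h)a\zeta^j(h)u_g$. By (5), $\|S_j\|\le1$ and $\|1_gP_j-S_j\|\le\epsilon_n(g)$.

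The map $\kappa(d)=d-\sum_h\zeta_n(h)d\zeta_n(h)$ sends $\mathcal T$ into $\mathcal K$. The product $(1_g-S_1)(1_g-S_2)$ is induced by $\kappa\otimes\kappa$, whose range lies in $\mathcal K\otimes\mathcal K$. So this product is zero. Therefore
$$\|1_g-1_gT_n\|=\|(1_g-1_gP_1)(1_g-1_gP_2)\|\le4\epsilon_n(g)\to0 .$$
By (6), $(T_n)$ is an approximate identity.

**There is no positive definite approximate identity.** For a kernel $\theta$ on $G$, put $(g\cdot\theta)(s,t)=\theta(g^{-1}s,g^{-1}t)$. Let $\|\theta\|_{cb}$ be its Schur multiplier norm. This is the infimum of $\sup_s\|\xi_s\|\,\sup_t\|\eta_t\|$ over Hilbert space factorisations $\theta(s,t)=\langle\xi_s,\eta_t\rangle$. It is lower semicontinuous under pointwise limits.

Ozawa [Oz, Theorems 5 and 6] proved that $SL_3(\mathbb Z)$ has property $(\mathrm T_P)$, which gives the following:

> There are a finite set $F\subseteq G$ and $\delta>0$ such that every positive definite kernel $\theta$ with unit diagonal, $\sup_g\|g\cdot\theta-\theta\|_{cb}<\delta$ and $\sup_{s^{-1}t\in F}|\theta(s,t)-1|<\delta$ satisfies $\sup_{s,t}|\theta(s,t)-1|<1/2$.

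We may assume $e\in F$. Choose $0<\epsilon<\delta$ such that $\gamma=2\sqrt{2\epsilon}$ satisfies $2\gamma<\delta$.

Suppose $(P_i)$ is a positive definite approximate identity. Then $c_i=P_i(1)^{-1/2}$ is eventually defined and tends to $1$. So the maps $b\mapsto c_ibc_i$ tend to the identity in $B(\mathcal B)$. Composing with them, we obtain $P=T^{x,x}\in A(\mathcal B)$ with
$$\langle x,x\rangle=1,\qquad\|1_gP-1_g\|\le\epsilon\quad(g\in F).$$
Put $x_s=v_sx$ and
$$k(s,t)=\langle x_s,x_t\rangle=\alpha_s\big(P(u_{s^{-1}t})u_{s^{-1}t}^*\big)\in D .$$
Then $k(s,s)=1$, and $\|k(s,t)-1\|\le\epsilon$ when $s^{-1}t\in F$. Since $P\in A(\mathcal B)$, we also have $\|k(e,t)\|\to0$ as $t\to\infty$.

For every unitary $w\in D$,
$$\|wx-xw\|^2=\|2-P(w^*)w-w^*P(w)\|\le2\epsilon .$$
Applying $v_s$ gives $\|wx_s-x_sw\|\le\sqrt{2\epsilon}$ for all $s$ and all unitaries $w$. Now
$$w^*k(s,t)w-k(s,t)=\langle x_sw-wx_s,\,x_tw\rangle+\langle wx_s,\,x_tw-wx_t\rangle .$$
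Consequently
$$\|\omega\circ k-\omega'\circ k\|_{cb}\le\gamma\quad\text{whenever }\omega,\omega'\text{ are unitarily conjugate states of }D. \tag{7}$$

For $p$ in the Stone–Čech compactification $\beta G$, define a state on $\mathcal T$ by $\omega_p(d)=\lim_{s\to p}\langle\delta_s,d\delta_s\rangle$. It depends weak\* continuously on $p$. It kills $\mathcal K$ when $p\in\partial G=\beta G\setminus G$. So if $p$ or $q$ lies in $\partial G$, then $\omega_p\otimes\omega_q$ is a state of $D$. In that case put $\theta_{p,q}=(\omega_p\otimes\omega_q)\circ k$.

Let $p\in\partial G$. For $q,q'\in G$, the states $\omega_q$ and $\omega_{q'}$ are conjugate by a transposition, which is a unitary in $1+\mathcal K$. So (7) gives $\|\theta_{p,q}-\theta_{p,q'}\|_{cb}\le\gamma$. By lower semicontinuity this holds for all $q,q'\in\beta G$. The same argument applies with the two variables exchanged. Passing through $\theta_{p,p'}$, we obtain
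$$\|\theta_{p,p}-\theta_{p',p'}\|_{cb}\le2\gamma<\delta\qquad(p,p'\in\partial G).$$

Since $g\cdot\theta_{p,p}=\theta_{gp,gp}$, the kernel $\theta_{p,p}$ satisfies Ozawa's hypotheses. Hence $|\theta_{p,p}(e,t)|>1/2$ for all $t$. This contradicts $\|k(e,t)\|\to0$. So $2\not\Rightarrow1$. ∎

### The AP without a bounded approximate identity

Let $G$ be a non-exact group; such groups exist by work of Gromov and Osajda [Os]. Inside $\mathbb B(\ell^2G)$ put $B_e=c_0(G)+\mathbb C1$, and $B_g=c_0(G)\lambda_g$ for $g\ne e$.

For a finite set $F\subseteq G$, let $\chi_F\in c_0(G)$ be its indicator function, and put
$$a_F(h)=\chi_F(h)E_{h,h}+\delta_{h,e}(1-\chi_F).$$
These are orthogonal projections with sum $1$. The associated map in (2) fixes $B_e$, and it fixes $E_{gs,s}$ whenever $s,gs\in F$. So $\mathcal B$ has the AP.

Let $T=T^{x,y}$ be finitely supported. In $\mathcal H=\mathcal X\boxtimes\ell^2G$ put $x_s=E_{e,s}x\otimes\delta_s$ and $y_t=E_{e,t}y\otimes\delta_t$. Then
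$$\langle x_s,y_t\rangle=\langle\delta_s,T(E_{s,t})\delta_t\rangle .$$
The module $\ell^\infty(G,\mathcal H)$, with pointwise multiplication and left translation, is an equivariant representation of $G\curvearrowright\ell^\infty(G)$. The vectors $(x_s)$ and $(y_t)$ give the coefficient
$$T'(au_g)=\phi_g\,au_g,\qquad\phi_g(s)=\langle x_s,y_{g^{-1}s}\rangle .$$
It is finitely supported and satisfies $\|T'\|\le\|T\|$ and $\|\phi_g-1\|_\infty\le\|1_gT-1_g\|$.

A bounded approximate identity of $A(\mathcal B)$ can be taken finitely supported. It would therefore give condition 3 for $G\curvearrowright\ell^\infty(G)$. By Section 5 that action would have the AP, and hence be amenable [ABF]. Then $G$ would be exact [BO, Theorem 5.1.7], a contradiction. So $3\not\Rightarrow2$, which completes the proof of Theorem B. ∎
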